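\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{t}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the inheritance of multistationarity\\ and multistability in chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banaji and Pantea proved that multiple positive nondegenerate equilibria (MPNE) and multiple positive linearly stable equilibria (MPSE) survive when reversible reactions are added to a chemical reaction network, or when its reactions are split, provided that new species enter with full rank. We prove both theorems by one short argument. The equilibria come from one application of the implicit function theorem, and their nondegeneracy and stability from one estimate on eigenvectors. No determinants, complex analysis or singular perturbation theory are used. The proof also shows that the added reversible reactions may run at any speeds whatever.
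\end{abstract}

\section{Introduction and context}

A biochemical model is often too large to analyse directly, while a small part of it is well understood. Inheritance theorems say when a behaviour found in a small chemical reaction network (CRN) must also be possible in a larger one built from it. The behaviours considered here are the existence, on one stoichiometry class, of \emph{multiple positive nondegenerate equilibria} (MPNE) and of \emph{multiple positive linearly stable equilibria} (MPSE).

Early results of this type treat inflows and outflows \cite{CF}, subnetworks and embedded networks \cite{JS}, and intermediates consisting of a single species \cite{FW}; see \cite{CFW,DGPR} for refinements. Banaji and Pantea \cite{BP} studied six enlargements. Four are elementary. The other two, the addition of reversible reactions involving new species and the insertion of intermediate complexes, are the subject of their main results, Theorems~5 and~6 of \cite{BP}. Our aim is a simpler proof of these two theorems in full generality.

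Two methods of proof are known to us. The original one, which is the closest to ours, selects an invertible block of the stoichiometric matrix and makes the corresponding new species scarce. It then studies a reduced Jacobian matrix with diverging entries. Nondegeneracy is obtained from the Schur and Cauchy--Binet formulas, and stability from a separate lemma which locates the fast and the slow eigenvalues with the help of Rouch\'e's theorem. The second method, developed by Banaji \cite{Badd,Bsplit} and by Banaji, Boros and Hofbauer \cite{BBH}, uses geometric singular perturbation theory. It needs heavier tools, and in return it handles periodic orbits and bifurcations.

Both methods separate two time scales. For equilibria this turns out to be unnecessary: it is enough that \emph{all} the new species be scarce. We do not locate the eigenvalues of the enlarged system. We suppose that one of them is in the wrong place and take an inner product with its eigenvector. The speeds of the new reactions then occur in a single term, which has a favourable sign and can be dropped. What remains forces the eigenvector to vanish. This settles nondegeneracy and stability together, using only calculus and linear algebra.

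Section~\ref{secback} fixes terminology and Section~\ref{secex} gives a small example. The theorems are stated in Section~\ref{secres}, applied in Section~\ref{secbio}, and proved in Section~\ref{secproofs}, which ends with the sources of the ingredients. For completeness, Appendix~\ref{app} treats the four elementary enlargements.

\section{Background on CRNs}
\label{secback}

\begin{notation}[Vectors]
We write $x\gg0$ if all entries of $x$ are positive, $\one$ for a vector of ones, and $x^a$ for $\prod_j x_j^{a_j}$. Logarithms, exponentials and quotients of vectors are taken entrywise. The Euclidean norm is $|\cdot|$, the transpose is ${}^\tr$, and the conjugate transpose is ${}^*$.
\end{notation}

A CRN $\cR$ on species $X=(X_1,\dots,X_n)$ is a finite list of reactions $a\cdot X\to b\cdot X$, where $a$ and $b$ are nonnegative integer vectors. Repetitions, and the case $a=b$, are allowed. The \emph{reaction vectors} $b-a$ are the columns of the stoichiometric matrix $\Gamma$ and span the \emph{stoichiometric subspace} $S$. Points on the same coset of $S$ are \emph{compatible}. The concentrations satisfy
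\[
\dot x=F(x):=\Gamma v(x).
\]
We assume only that each rate $v_j$ is positive and $C^1$ on $\R^n_{\gg0}$. This covers the two classes of kinetics in \cite{BP}. In \emph{mass action kinetics} the rate of $a\cdot X\to b\cdot X$ is a positive multiple of $x^a$. In the larger class of \emph{positive general kinetics} each rate depends only on the reactant concentrations and is strictly increasing in each.

Since $F$ takes values in $S$, so does $DF(x)$. The \emph{eigenvalues} of a positive equilibrium $p$ are those of $DF(p)|_S\colon S\to S$. The equilibrium is \emph{nondegenerate}, \emph{hyperbolic} or \emph{linearly stable} if it has no eigenvalue in, respectively,
\begin{equation}
\label{eqLambda}
\Lambda=\{0\},\qquad \Lambda=i\R,\qquad\text{or}\qquad \Lambda=\{\lambda\in\mathbb{C}:\operatorname{Re}\lambda\ge0\}.
\end{equation}
A CRN \emph{admits MPNE} (resp., \emph{MPSE}) if, for some rates in the chosen class, it has two distinct compatible positive equilibria which are nondegenerate (resp., linearly stable).

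\begin{defn}[Lifting]
Let $\cR$ and $\cR'$ be CRNs with given rates, and let $P$ be a finite set of compatible positive nondegenerate equilibria of $\cR$. We say that $P$ \emph{lifts} to $\cR'$ if $\cR'$ has distinct compatible positive nondegenerate equilibria $p'$, one for each $p\in P$, such that $p'$ is hyperbolic (resp., linearly stable) whenever $p$ is.
\end{defn}

\section{A small example}
\label{secex}

\noindent\textbf{Base network.} As in \cite{BP}, take $X_1+2X_2\to3X_2$, $X_2\to X_1$ with unit rate constants. The positive equilibria satisfy $x_1x_2=1$. Those with $x_1+x_2=5/2$ correspond to the two simple roots, $2$ and $1/2$, of $x_2+1/x_2=5/2$.

\medskip
\noindent\textbf{Two modifications.} We may add $X_2\rightleftharpoons Y_1+Y_2$, with forward and backward rate constants $\sigma$ and $\sigma/\epsilon^2$. Alternatively, we may replace $X_2\to X_1$ by $X_2\to Y_1+Y_2\to X_1$, with rate constants $1$ and $1/\epsilon^2$. In both cases the positive equilibria are given by $x_1x_2=1$ and $y_1y_2=\epsilon^2x_2$. On the class $y_1=y_2$, $x_1+x_2+y_1=5/2+\epsilon$, these equations reduce to
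\[
x_2+1/x_2+\epsilon(\sqrt{x_2}-1)=5/2,
\]
so both roots persist for small $\epsilon$. The two modifications lead to the same equations, the new concentrations are of order $\epsilon$, and the speed $\sigma$ does not appear. The general proof follows this pattern.

\section{Results on inheritance}
\label{secres}

Fix $\cR$, its rates, and a finite set $P$ of compatible positive nondegenerate equilibria. Let $Y=(Y_1,\dots,Y_k)$ be new species with concentrations $y$. Reactions which are not modified keep their rates.

\begin{thm}[Adding reversible reactions; Theorem 5 of \cite{BP}]
\label{thmadd}
Form $\cR'$ by adjoining to $\cR$ the reactions
\[
a_i\cdot X+b_i\cdot Y\rightleftharpoons a_i'\cdot X+b_i'\cdot Y\qquad(i=1,\dots,m),
\]
where the $k\times m$ matrix $\beta$ with columns $\beta_i=b_i'-b_i$ has rank $m$. Then MPNE and MPSE are inherited by $\cR'$ from $\cR$. More precisely, let the forward and backward rates be
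\[
f_i^+=\sigma_i\,x^{a_i}(y/\epsilon)^{b_i},\qquad f_i^-=\sigma_i\,x^{a_i'}(y/\epsilon)^{b_i'}.
\]
There is $\epsilon_0>0$ such that $P$ lifts to $\cR'$ for all $\epsilon\in(0,\epsilon_0)$ and all $\sigma\in\R^m_{\gg0}$.
\end{thm}

\begin{thm}[Splitting reactions; Theorem 6 of \cite{BP}]
\label{thmsplit}
Form $\cR'$ by replacing $m$ reactions $a_i\cdot X\to b_i\cdot X$ of $\cR$, having rates $v_i$, by the chains
\[
a_i\cdot X\to c_i\cdot X+\beta_i\cdot Y\to b_i\cdot X\qquad(i=1,\dots,m),
\]
where the $k\times m$ matrix $\beta$ with columns $\beta_i$ has rank $m$. Then MPNE and MPSE are inherited by $\cR'$ from $\cR$. More precisely, let the rates of the first and second steps be
\[
f_i^+=v_i(x),\qquad f_i^-=x^{c_i}(y/\epsilon)^{\beta_i}.
\]
There is $\epsilon_0>0$ such that $P$ lifts to $\cR'$ for all $\epsilon\in(0,\epsilon_0)$.
\end{thm}

Each new rate is either of mass action form, or is an old rate attached to a reaction with the same reactants. So if $\cR$ has mass action or positive general kinetics, then so does $\cR'$. The claims about MPNE and MPSE are therefore the case $|P|=2$ of the lifting claims.

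\begin{remark}[Comparison with earlier statements]
Hyperbolicity and arbitrary finite sets $P$ are not in the statements of \cite{BP}, but appear in \cite{Bsplit}. We have not seen it stated elsewhere that $\epsilon_0$ in Theorem~\ref{thmadd} can be chosen independently of $\sigma$.
\end{remark}

\section{A biological illustration}
\label{secbio}

In Section~5 of \cite{BP}, negative feedback is introduced into the MAPK cascade by first adding two binding reactions of the form
\[
E+W\rightleftharpoons Y_1,\qquad Y_1+Z\rightleftharpoons Y_2.
\]
Here $E$ is the input enzyme, $Z$ is its substrate, and $W$ is doubly phosphorylated MAPK. The vectors $\beta_1=(1,0)^\tr$ and $\beta_2=(-1,1)^\tr$ are independent. The rates in Theorem~\ref{thmadd} are exactly the mass action rates with association constants $\epsilon$ and $1$. Thus, if the cascade has two compatible linearly stable positive equilibria and $\epsilon$ is small, the enlarged network has two for \emph{every} choice of the four new rate constants with these ratios. Either binding may be fast, slow, or comparable in speed to the cascade.

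\section{Proofs of the theorems}
\label{secproofs}

\begin{proof}[Proof of Theorems~\ref{thmadd} and~\ref{thmsplit}]
\textbf{Step 1: a common form.} Define the columns of an $n\times m$ matrix $\alpha$, and the components of a $C^1$ map $h\colon\R^n_{\gg0}\to\R^m$, by
\[
\begin{array}{lll}
\alpha_i=a_i'-a_i,\quad & h_i(x)=\ln\big(x^{a_i}/x^{a_i'}\big)\quad & \text{in Theorem~\ref{thmadd}},\\[3pt]
\alpha_i=c_i-b_i, & h_i(x)=\ln\big(v_i(x)/x^{c_i}\big)\quad & \text{in Theorem~\ref{thmsplit}}.
\end{array}
\]
In Theorem~\ref{thmadd} the new reaction vectors are $\pm(\alpha_i,\beta_i)$. In Theorem~\ref{thmsplit} they are $(b_i-a_i,0)+(\alpha_i,\beta_i)$, with rate $f_i^+=v_i$, and $-(\alpha_i,\beta_i)$, with rate $f_i^-$. So in both cases $\cR'$ has stoichiometric subspace
\[
S'=\{(\xi+\alpha\eta,\ \beta\eta):\xi\in S,\ \eta\in\R^m\}
\]
and, with $f=f^+-f^-$, it is governed by
\begin{equation}
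\label{eqsys}
\dot x=F(x)+\alpha f,\qquad \dot y=\beta f.
\end{equation}
All that we shall use about the positive $C^1$ functions $f^\pm$ is the identity
\begin{equation}
\label{eqratio}
\ln f^+-\ln f^-=h(x)-\beta^\tr\ln(y/\epsilon).
\end{equation}

\medskip
\noindent\textbf{Step 2: the equilibria.} Fix $p\in P$. We seek an equilibrium of the form
\[
x=p+\zeta+\epsilon\alpha\theta,\qquad y=\epsilon(\one+\beta\theta),\qquad (\zeta,\theta)\in S\times\R^m.
\]
Such points lie on the coset $(p,\epsilon\one)+S'$, which is the same for all $p\in P$. By \eqref{eqsys} and \eqref{eqratio} it suffices to solve
\begin{equation}
\label{eqeq}
F(p+\zeta+\epsilon\alpha\theta)=0,\qquad \beta^\tr\ln(\one+\beta\theta)-h(p+\zeta+\epsilon\alpha\theta)=0.
\end{equation}

First let $\epsilon=0$ and $\zeta=0$. The affine space $\{w\in\R^k:\beta^\tr w=h(p)\}$ is nonempty, as $\beta$ has rank $m$. The function $\sum_j(e^{w_j}-w_j)$ tends to infinity with $|w|$, so it has a minimum on this space. At the minimum its gradient $e^w-\one$ is orthogonal to $\ker\beta^\tr$, and hence equals $\beta\theta$ for some $\theta$. Then $\one+\beta\theta=e^w\gg0$, and \eqref{eqeq} holds.

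The left-hand sides of \eqref{eqeq} define a $C^1$ map into $S\times\R^m$. At the solution just found, its derivative in $(\zeta,\theta)$ is block triangular. The diagonal blocks are $DF(p)|_S$, which is invertible, and $\beta^\tr\diag(e^{-w})\beta$, which is positive definite. By the implicit function theorem the solution continues to small $\epsilon>0$. We obtain positive equilibria $(x,y)$ of $\cR'$, independent of $\sigma$, at which $f^+=f^-$, and which satisfy
\[
x\to p,\qquad y=O(\epsilon)\qquad(\epsilon\to0).
\]
In particular, different $p\in P$ give different equilibria for small $\epsilon$.

\medskip
\noindent\textbf{Step 3: the eigenvalues.} Let $\Lambda$ be one of the sets \eqref{eqLambda}, and suppose that $A=DF(p)|_S$ has no eigenvalue in $\Lambda$. Then $(\lambda I-A)^{-1}$ is bounded on the closed set $\Lambda$, since it is continuous there and tends to zero at infinity. We show that, for small $\epsilon$, the equilibrium $(x,y)$ has no eigenvalue in $\Lambda$ either.

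Suppose that $\lambda\in\Lambda$ is one. Write an eigenvector as $(u,\beta\eta)$ with $u=\xi+\alpha\eta$, where $\xi\in S+iS$ and $\eta\in\mathbb{C}^m$. Let $\rho\gg0$ be the common value of $f^+$ and $f^-$ at $(x,y)$, so that $Df=\diag(\rho)\,D(\ln f^+-\ln f^-)$ there. As $\beta$ is injective, \eqref{eqsys} and \eqref{eqratio} turn the eigenvalue equation into
\begin{equation}
\label{eqeig}
\lambda\xi=DF(x)u,\qquad \lambda\eta=\diag(\rho)\big(Dh(x)u-\beta^\tr\diag(\one/y)\beta\eta\big).
\end{equation}
Multiplying the second equation by $\eta^*\diag(\one/\rho)$ gives
\begin{equation}
\label{eqkey}
\lambda\sum_{i=1}^m\frac{|\eta_i|^2}{\rho_i}+\sum_{j=1}^k\frac{|(\beta\eta)_j|^2}{y_j}=\eta^*Dh(x)u.
\end{equation}
Take real parts and drop the first term, as we may since $\operatorname{Re}\lambda\ge0$. This removes $\rho$, and the estimates below, for $\epsilon\to0$, are uniform in $\sigma$, $\lambda$ and the eigenvector. Since $\beta$ is injective and $y=O(\epsilon)$, the second term is at least $c|\eta|^2/\epsilon$ for a constant $c>0$. Since $Dh(x)$ is bounded, it follows that
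\[
|\eta|\le O(\epsilon)\,|u|.
\]
The first equation of \eqref{eqeig} can be written
\[
(\lambda I-A)\xi=\big(DF(x)-DF(p)\big)u+DF(p)\alpha\eta,
\]
so the bound on $(\lambda I-A)^{-1}$ gives $|\xi|\le o(1)\,|u|$. Hence $|u|=|\xi+\alpha\eta|\le o(1)\,|u|$. For small $\epsilon$ this forces $u=0$ and then $\eta=0$, a contradiction.

There are finitely many pairs $(p,\Lambda)$, so one $\epsilon_0$ serves for all of them.
\end{proof}

\begin{remark}[Sources of the ingredients]
The form \eqref{eqsys} for both enlargements, and the plan of continuing equilibria while new species are scarce, are from \cite{BP}; for single-species intermediates the implicit function theorem was used earlier in \cite{FW}. Rescaling small concentrations by $\epsilon$ is standard in singular perturbation arguments such as those of \cite{Bsplit,BBH}. The solvability of \eqref{eqeq} at $\epsilon=0$ is the existence part of Birch's theorem \cite{Birch,HJ}, and the minimisation is its classical proof (see \cite{Feinberg}). It allows all the new species to be scaled alike, so that no block of $\beta$ has to be selected and inverted. The quadratic form with weights $1/y_j$ is familiar from the theory of detailed balanced systems, and \cite{BP} uses a limit of it to show that the fast block of the Jacobian matrix is stable. The main simplification here is to apply this form directly to an eigenvector of the whole system, in \eqref{eqkey}.
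\end{remark}

\section{Conclusions}

Both main theorems of \cite{BP} follow from the identity \eqref{eqratio} and the injectivity of $\beta$. Mass action kinetics for the new reactions served only to give \eqref{eqratio}. For instance, the constants $\sigma_i$ in Theorem~\ref{thmadd} can be replaced by arbitrary positive $C^1$ functions of $(x,y)$, such as saturation factors, with no change to the proof or to $\epsilon_0$.

The argument concerns equilibria only. It does not replace the singular perturbation theory by which periodic orbits and bifurcations are lifted in \cite{Badd,Bsplit,BBH}.

\appendix
\section{The four elementary enlargements}
\label{app}

These are not used in Section~\ref{secproofs}. The choices of rates below are those of \cite{BP}; see also \cite{CF,JS}.

\begin{prop}[Theorems 1--4 of \cite{BP}]
The set $P$ lifts to $\cR'$, for suitable rates in the same class of kinetics, if $\cR'$ is obtained from $\cR$ by adding any one of the following:
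\begin{enumerate}
\item[(i)] a reaction $a\cdot X\to b\cdot X$ with $b-a\in S$;
\item[(ii)] the reactions $0\rightleftharpoons X_i$ for all $i$;
\item[(iii)] a new species $Y$ having equal coefficients on the two sides of each reaction;
\item[(iv)] a new species $Y$ entering the reactions arbitrarily, together with $0\rightleftharpoons Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The field $F(x)+\epsilon x^a(b-a)$ takes values in $S$. Apply the implicit function theorem on $p+S$, and continuity of eigenvalues.

(ii) Fix $p_0\in P$ and use the field $F(x)+\epsilon(p_0-x)$. On $p_0+S$ it takes values in $S$, so the argument of (i) applies there. The Jacobian matrix acts on $\R^n/S$ as $-\epsilon I$, so all further eigenvalues equal $-\epsilon$.

(iii) Multiply $v_j$ by $y^{s_j}$, where $s_j$ is the coefficient of $Y$ among the reactants of reaction $j$. Then $S'=S\times\{0\}$, and on $y=1$ the system is the original one.

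(iv) Modify the rates as in (iii), and give both flow reactions the rate constant $1/\epsilon$. Then $S'=S\times\R$ and the system has the form
\[
\dot x=G(x,y),\qquad \dot y=g(x,y)+(1-y)/\epsilon,
\]
where $G$ takes values in $S$ and $G(x,1)=F(x)$. The implicit function theorem, applied to $(G,\,1-y+\epsilon g)$ on $(p+S)\times\R$, gives equilibria $(x,y)\to(p,1)$. Take $A$ and $\Lambda$ as in Step~3, and suppose that $(\xi,\eta)$ is an eigenvector with eigenvalue $\lambda\in\Lambda$. Then
\[
(\lambda+1/\epsilon)\eta=D_xg\,\xi+D_yg\,\eta,\qquad (\lambda I-A)\xi=\big(D_xG-DF(p)\big)\xi+D_yG\,\eta.
\]
As $|\lambda+1/\epsilon|\ge1/\epsilon$, the first equation gives $|\eta|\le O(\epsilon)|\xi|$. The second then gives $|\xi|\le o(1)|\xi|$. So $(\xi,\eta)=0$ for small $\epsilon$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF} G.~Craciun and M.~Feinberg. Multiple equilibria in complex chemical reaction networks: extensions to entrapped species models. \emph{IEE Proc. Syst. Biol.}, 153:179--186, 2006.

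\bibitem{JS} B.~Joshi and A.~Shiu. Atoms of multistationarity in chemical reaction networks. \emph{J. Math. Chem.}, 51:153--178, 2013. arXiv:1108.5238.

\bibitem{FW} E.~Feliu and C.~Wiuf. Simplifying biochemical models with intermediate species. \emph{J. R. Soc. Interface}, 10:20130484, 2013.

\bibitem{CFW} D.~Cappelletti, E.~Feliu and C.~Wiuf. Addition of flow reactions preserving multistationarity and bistability. \emph{Math. Biosci.}, 320:108295, 2020. arXiv:1909.11940.

\bibitem{DGPR} A.~Dickenstein, M.~Giaroli, M.~P\'erez Mill\'an and R.~Rischter. Multistationarity questions in reduced vs extended biochemical networks. arXiv:2310.02455.

\bibitem{BP} M.~Banaji and C.~Pantea. The inheritance of nondegenerate multistationarity in chemical reaction networks. \emph{SIAM J. Appl. Math.}, 78:1105--1130, 2018. arXiv:1608.08400.

\bibitem{Badd} M.~Banaji. Building oscillatory chemical reaction networks by adding reversible reactions. \emph{SIAM J. Appl. Math.}, 80, 2020. arXiv:1906.09070.

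\bibitem{Bsplit} M.~Banaji. Splitting reactions preserves nondegenerate behaviours in chemical reaction networks. \emph{SIAM J. Appl. Math.}, 83, 2023. arXiv:2201.13105.

\bibitem{BBH} M.~Banaji, B.~Boros and J.~Hofbauer. The inheritance of local bifurcations in mass action networks. arXiv:2312.12897.

\bibitem{Birch} M.~W. Birch. Maximum likelihood in three-way contingency tables. \emph{J. Roy. Statist. Soc. Ser. B}, 25:220--233, 1963.

\bibitem{HJ} F.~Horn and R.~Jackson. General mass action kinetics. \emph{Arch. Rational Mech. Anal.}, 47:81--116, 1972.

\bibitem{Feinberg} M.~Feinberg. The existence and uniqueness of steady states for a class of chemical reaction networks. \emph{Arch. Rational Mech. Anal.}, 132:311--370, 1995.

\end{thebibliography}

\end{document}
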